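\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Bu{{\mathfrak{B}}_u}
\def\Bh{{\mathfrak{B}}_{rc}}
\def\eps{\varepsilon}
\def\ub{\mathbf{u}}
\def\vb{\mathbf{v}}
\def\eb{\mathbf{e}}
\def\alphab{\boldsymbol{\alpha}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\err{\mathrm{err}}
\def\Var{\mathrm{Var}}
\def\Bin{\mathrm{Bin}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}

\title{A Short Proof of the Mixing Time Classification\\ for the Mean-Field Swendsen-Wang Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Swendsen-Wang algorithm for the ferromagnetic Potts model with $q\geq 3$ colors on the complete graph. Galanis, \v{S}tefankovi\v{c} and Vigoda showed that, as the temperature decreases, its mixing time is successively $\Theta(1)$, $\Theta(n^{1/3})$, $\exp(n^{\Omega(1)})$ and $\Theta(\log n)$. We give a short, self-contained proof of this classification, including both critical points. One martingale supplies all the information we need about the giant component, and both bounds of order $n^{1/3}$ come from an arctangent potential function. In the slow regime the same proof gives the $\exp(\Omega(n))$ bound of Gheissari, Lubetzky and Peres.
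\end{abstract}

\section{Introduction}

The mean-field Potts model is one of the few settings in which the effect of a first-order phase transition on a non-local Markov chain is known at every temperature. The purpose of this paper is to give an elementary proof of that result.

Fix an integer $q\geq 3$ and a constant $B>0$, and let $p=B/n$. A configuration is a map $\sigma:V\to[q]$, where $V$ is the vertex set of the complete graph on $n$ vertices. The Gibbs distribution gives $\sigma$ probability proportional to $(1-p)^{-\mathrm{mono}(\sigma)}$, where $\mathrm{mono}(\sigma)$ counts the monochromatic edges. Two values of $B$ are critical for the dynamics:
\[
\Bu=\min_{s\geq 0}\Big\{s+\frac{qs}{e^s-1}\Big\},\qquad \Bh=q.
\]

The Swendsen-Wang (SW) algorithm \cite{SW} moves from $X_t$ to $X_{t+1}$ in two stages.
\begin{itemize}
\item \emph{Percolation step:} on each color class of $X_t$, of size $m$ say, draw an independent random graph $G(m,p)$.
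\item \emph{Coloring step:} give every connected component an independent uniform color from $[q]$.
\end{itemize}
This chain is ergodic and has the Gibbs distribution as its stationary law. Its mixing time $\Tmix$ is the first time at which, from every initial state, it is within total variation distance $1/4$ of that law.

For $q=2$, the chain was analyzed by Cooper et al.\ \cite{CDFR}, and its mixing time was determined at all temperatures by Long et al.\ \cite{LNNP}. For $q\geq3$, Gore and Jerrum \cite{GJ} proved slow mixing at the point of phase coexistence, and Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV} obtained the full classification. Independently, Blanca and Sinclair \cite{BS} treated the related Chayes-Machta dynamics away from $\Bu$ and $\Bh$. Later, Gheissari, Lubetzky and Peres \cite{GLP} raised the lower bound between the two thresholds from $\exp(n^{\Omega(1)})$ to $\exp(\Omega(n))$, and Blanca and Song \cite{BSo} established cutoff for $B>\Bh$. For the Glauber dynamics, see Cuff et al.\ \cite{CDLLPS}.

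We prove the theorem of \cite{GSV}, with the improvement of \cite{GLP} in Part~\ref{p:slow}.

\begin{theorem}\label{thm:main}
Let $q\geq3$ and $B>0$ be fixed. The SW algorithm on the complete graph with $n$ vertices has the following mixing time.
\begin{enumerate}
\item\label{p:high} If $B<\Bu$, then $\Tmix=\Theta(1)$.
\item\label{p:crit} If $B=\Bu$, then $\Tmix=\Theta(n^{1/3})$.
\item\label{p:slow} If $\Bu<B<\Bh$, then $\Tmix=\exp(\Omega(n))$.
\item\label{p:low} If $B\geq\Bh$, then $\Tmix=\Theta(\log n)$.
\end{enumerate}
\end{theorem}

The proof in \cite{GSV} analyzes the free energy, imports a collection of random graph estimates (many from \cite{LNNP}), and constructs a potential function piecewise on five intervals. We need no information about the Gibbs distribution, we prove the random graph estimates that we use, and our potential function is a single formula. Our outside tools are textbook ones: Chernoff bounds, maximal inequalities and optional stopping for martingales, Stirling's formula, and the normal approximation to the binomial.

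Several ideas are taken from earlier work. From \cite{GSV} we keep the drift function $F$, the device of giving the same color to the largest components of all classes, the geometric escape from the uniform phase at $\Bh$, and the idea of an increasing potential that is concave at the fixpoint for $B=\Bu$. From \cite{LNNP} we take the coupling of color counts through isolated vertices, its refinement to a partition of $V$, contraction in mean near the majority phase, and the choice of a distinguished component by its exploration time. Lemma~\ref{lem:swap} is due to \cite{CDFR}. The exploration process goes back to Martin-L\"of \cite{ML} and Karp \cite{Karp}, and our use of its martingale is modeled on Nachmias and Peres \cite{NP} and Bollob\'as and Riordan \cite{BR}.

Section~\ref{sec:approach} outlines the argument. Sections~\ref{sec:F}--\ref{sec:step} analyze $F$, the random graph, and one step of the chain. Slow mixing is proved in Section~\ref{sec:slow}, and the couplings are given in Section~\ref{sec:basic}. The case $B\geq\Bh$ is treated in Section~\ref{sec:low}, the case $B<\Bu$ in Section~\ref{sec:high}, and the case $B=\Bu$ in Section~\ref{sec:crit}.

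\section{Proof Approach}\label{sec:approach}

\subsection{Notation and the drift function}

Throughout, $n$ is sufficiently large. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $q$, $B$ and parameters declared to be constant. We write $x\asymp y$ for $cy\leq x\leq Cy$, and $\|\cdot\|$ for the maximum norm.

Let $P$ be the transition matrix of the chain and let $\bar d(t)=\max_{\sigma,\sigma'}d_{TV}(P^t(\sigma,\cdot),P^t(\sigma',\cdot))$. The function $\bar d$ is submultiplicative, and it lies between the worst-case distance to stationarity and twice that distance \cite[Section 4.4]{LPW}. Hence
\begin{equation}\label{eq:dbar}
\bar d(T)\leq 1-c\ \Longrightarrow\ \Tmix=O(T),\qquad\qquad \bar d(T)>1/2\ \Longrightarrow\ \Tmix>T.
\end{equation}

Let $\alphab(\sigma)=(\alpha_1,\dots,\alpha_q)$ list the densities of the color classes of $\sigma$ \emph{in decreasing order}, and let $S_t=\alpha_1(X_t)$. Put
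\[
\ub=\Big(\frac1q,\dots,\frac1q\Big),\qquad \vb(z)=\Big(z,\frac{1-z}{q-1},\dots,\frac{1-z}{q-1}\Big).
\]
Let $\varphi(y)=y/(1-e^{-By})$ for $y>0$, with $\varphi(0)=1/B$. We will see that $\varphi$ is increasing. For $z\geq 0$, define
\[
g(z)=\begin{cases}0,& z\leq 1/B,\\ \varphi^{-1}(z),& z\geq 1/B,\end{cases}
\qquad\qquad F(z)=\frac1q+\Big(1-\frac1q\Big)g(z).
\]
Here $ng(z)$ approximates the size of the giant component of $G(zn,p)$. If only the largest class has density above $1/B$, then one step of the chain takes $\alphab$ to approximately $\vb(F(\alpha_1))$.

\subsection{Proof sketches}

The basic estimate (Lemma~\ref{lem:step}) says that the error in this approximation has order at most $n^{-1/3}$. Away from density $1/B$, the error has Gaussian tails at scale $n^{-1/2}$. Each lower bound compares two initial states, and each upper bound brings two copies of the chain near the same fixpoint of $F$ and then couples them.

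\medskip\noindent\textbf{Slow mixing for $\Bu<B<\Bh$.} There is a disordered set $\cD$ and an ordered set $\cO$, each of which is left with probability $e^{-\Omega(n)}$ per step.

\medskip\noindent\textbf{Fast mixing for $B\geq\Bh$.} With constant probability, one step puts $\alpha_2$ below $1/B$ by a large multiple of $n^{-1/3}$. This margin grows geometrically until the chain is in $\cO$, where $F$ is a contraction. The point $B=\Bh$ needs no separate argument.

\medskip\noindent\textbf{Fast mixing for $B<\Bu$.} The drift $F(z)-z$ is bounded above by a negative constant on $[1/B,1]$, so the chain reaches $\cD$ in $O(1)$ steps.

\medskip\noindent\textbf{Mixing at $B=\Bu$.} The drift has a double zero at a point $a$. We rescale $z-a$ by $n^{-1/3}$ and apply an arctangent, shifted so that it is concave at $a$. The resulting bounded potential decreases in expectation by $\Theta(n^{-1/3})$ per step, which gives both bounds.

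\section{Analysis of the fixpoints of $F$}\label{sec:F}

Let $f(s)=s/(e^s-1)=\frac s2\coth\frac s2-\frac s2$. This function is smooth, with $f(0)=1$ and $f'(0)=-1/2$. We have $f''>0$, because $(x\coth x)''=2(x\coth x-1)/\sinh^2x$ is positive and tends to $2/3$ at $0$. Since $f(s)\to0$ as $s\to\infty$, we also have $f'<0$. From $\varphi(y)=y+f(By)/B$ we obtain $1/2\leq\varphi'<1$ and $\varphi''>0$. Therefore, with one-sided derivatives at $1/B$,
\begin{equation}\label{eq:shape}
1<g'\leq2,\qquad 2/3\leq F'\leq 2,\qquad F''<0\qquad\text{on }[1/B,\infty).
\end{equation}
In particular, by compactness,
\begin{equation}\label{eq:dual}
z-g(z)\leq 1/B-c\,|z-1/B|\qquad\text{for }z\in[0,1].
\end{equation}
Let $z_0=1-(q-1)/B$, so that $(1-z_0)/(q-1)=1/B$.

\begin{lemma}\label{lem:F}
We have $\Bu<\Bh$, and the following hold.
\begin{enumerate}
\item If $B<\Bu$, then $F(z)\leq z-c$ for all $z\geq1/B$.
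\item If $B=\Bu$, there is $a\in(1/B,1)$ such that $z-F(z)\asymp(z-a)^2$ on $[1/B,1]$.
\item If $B>\Bu$, there are $1/B\leq a_-<a<1$ such that $F(a)=a$ and $F(z)>z$ on $(a_-,a)$. Moreover $a>z_0$, and $a_-=1/B$ when $B\geq\Bh$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $b(s)=s+qf(s)$ is strictly convex and tends to infinity, with $b(0)=q$ and $b'(0)=1-q/2<0$. So its minimum $\Bu$ is less than $q$ and is attained at a unique positive point. For $z\geq1/B$, put $s=Bg(z)$, which increases from $0$ to $\infty$ with $z$. Then $z=(s+f(s))/B$, and so
\[
F(z)-z=\frac{B-b(s)}{qB}.
\]
This gives Part 1. All fixpoints of $F$ are less than $1$, since $g(z)<z$ implies $F(z)<z$ for $z\geq1$. At $B=\Bu$, the function $z-F(z)$ has minimum $0$ at a point $a>1/B$, and Part 2 follows from $F''<0$.

For $B>\Bu$, the set $\{s>0:b(s)<B\}$ is a nonempty bounded interval, whose left endpoint is $0$ if $B\geq q$. Let $(a_-,a)$ be the corresponding interval of values of $z$. Finally, $F(a)=a$ gives $(1-a)/(q-1)=a-g(a)$. This is less than $1/B$ by \eqref{eq:dual}, so $a>z_0$.
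\end{proof}

\section{Random Graph Lemmas}\label{sec:rg}

In this section $1\leq m\leq n$, and the components of $G(m,p)$ receive independent uniform colors. We use Bernstein's inequality in the following form. If $M_0=0$ and $(M_t)$ is a martingale whose increments $Y$ satisfy $E[e^{c|Y|}\mid\text{past}]\leq C$, then
\begin{equation}\label{eq:bern}
\Pr\Big(\max_{t\leq T}|M_t|\geq x\Big)\leq2\exp\Big(-\frac{c'x^2}{T+x}\Big)\qquad\text{for all }x>0.
\end{equation}
(Indeed, $E[e^{\lambda Y}\mid\text{past}]\leq e^{C'\lambda^2}$ for small $|\lambda|$. Apply Doob's inequality to $e^{\pm\lambda M_t}$, with $\lambda$ a small multiple of $x/(T+x)$.)

\subsection{The subcritical regime}

\begin{lemma}\label{lem:sub}
Suppose that $mp\leq1-\eps$ with $\eps>0$. For any vertex set $W$ and color $j$, the number of vertices of $W$ with color $j$ has mean $|W|/q$ and variance at most $n/\eps$. If $\eps$ is a constant, the total number $N_j$ of vertices with color $j$ satisfies $\Pr(|N_j-m/q|\geq nu)\leq2e^{-cnu^2}$ for $0<u\leq1$.
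\end{lemma}
\begin{proof}
The mean is clear. By counting paths, the component of a given vertex has expected size at most $\sum_{k\geq0}(mp)^k\leq1/\eps$. So the variance is at most $E\sum_{\cC}|\cC|^2\leq n/\eps$, where the sum is over components.

Now reveal the components and their colors one at a time. Given the past, the next component $\cC$ has more than $k$ vertices with probability at most $\Pr(\Bin(km,p)\geq k)\leq e^{-ck}$. Hence $N_j-m/q$ is a sum of at most $n$ martingale increments $|\cC|(\mathbf 1\{\cC\text{ has color }j\}-1/q)$ to which \eqref{eq:bern} applies.
\end{proof}

\subsection{The exploration process}

Order the vertices and declare them all \emph{unseen}. Step $t=1,\dots,m$ is as follows. If no vertex is \emph{active}, activate the first unseen vertex and set $\xi_t=1$; otherwise set $\xi_t=0$. Then take the first active vertex, activate its unseen neighbors, and declare it \emph{explored}. Let $A_t$ and $U_t=m-t-A_t$ be the numbers of active and unseen vertices after step $t$.

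Call $t$ a \emph{zero} if $A_t=0$. The component sizes are the gaps between consecutive zeros. At a stopping time $\tau$ that is a zero, the unexplored vertices span a fresh copy of $G(m-\tau,p)$.

Given the past, $U_t\sim\Bin(U_{t-1}-\xi_t,1-p)$. Put
\[
r=\frac1{1-p},\qquad R_t=\sum_{s\leq t}r^{s-1}\xi_s,\qquad M_t=r^tU_t+R_t-m,\qquad h(t)=r^t(m-t)-m.
\]
Each increment of $M$ is $-r^t$ times a centered binomial variable with parameters at most $n$ and $p$. Since $r^n\leq C$, the process $M$ is a martingale satisfying \eqref{eq:bern}. By definition,
\begin{equation}\label{eq:key}
r^tA_t=h(t)+R_t-M_t.
\end{equation}

Write $z=m/n$, $g=g(z)$ and $\Delta=|z-1/B|$, and note that $g\leq2\Delta$. Since $r^t=e^{Bt/n}(1+O(1/n))$, we have
\[
h(t)=nH(t/n)+O(1),\qquad\text{where}\quad H(y)=e^{By}(z-y)-z=(e^{By}-1)(z-\varphi(y)).
\]
If $z\geq1/B$, then $z=\varphi(g)$ and $g\geq\Delta$. Otherwise $z=\varphi(0)-\Delta$ and $g=0$. In both cases, $1/2\leq\varphi'<1$ gives
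\begin{equation}\label{eq:H}
H(y)\asymp\Delta\min\{y,g-y\}\quad(0\leq y\leq g),\qquad -H(g+v)\asymp v(v+\Delta)\quad(0\leq v\leq1-g).
\end{equation}

Let $t_0\leq ng/2<t_1$ be consecutive zeros. We call the component $\cC_*$ explored between them the \emph{lead component}, and denote its color by $J$. Let $N\in\mathbb Z^q$ be the vector of color counts, let $\eb_j$ be the $j$th unit vector, and define
\[
\err=\big\|N/n-g\,\eb_J-(z-g)\,\ub\big\|.
\]
For an empty class we set $\err=0$ and take $J$ uniform.

\begin{lemma}\label{lem:class}
Let $\delta>0$ be a constant. The following hold uniformly in $m\leq n$ and $u>0$.
\begin{enumerate}
\item $\Pr(\err>u)\leq C/(nu^3)$.
\item If $\Delta\geq\delta$, then $\Pr(\err>u)\leq Ce^{-cnu^2}$.
\item If $z\geq1/B+\delta$, then $E|\cC_*|=ng+O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $u\leq1$. We may also assume that $x:=nu(u+\Delta)$ exceeds any given constant, since otherwise Parts 1 and 2 hold by enlarging $C$. In particular $nu\geq1$. Let $K$ be a large constant, let $\eta$ be a small constant, and put $T=\lceil n(g+Ku)\rceil=O(n(u+\Delta))$. By \eqref{eq:bern}, the event
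\[
\mathcal E=\{|M_t|\leq\eta x\text{ for all }t\leq\min\{T,m\}\}
\]
fails with probability at most $2\exp(-cnu^2(u+\Delta))$. Let $\tau$ be the first zero that is at least $\min\{n(g+u),m\}$. We claim that on $\mathcal E$,
\begin{equation}\label{eq:sandwich}
n(g-2u)\leq|\cC_*|\leq t_1\leq\tau\leq T.
\end{equation}

The two middle inequalities follow from the definitions. For the first, we may assume $g\geq2u$, so that $\Delta\geq u$. For $nu\leq t\leq n(g-u)$, \eqref{eq:H} gives $h(t)\geq cx>\eta x$, so $A_t>0$ by \eqref{eq:key}. Thus $t_0<nu$ and $t_1>n(g-u)$.

For the last inequality, suppose that $\tau>T$. Then the last zero $s\leq T$ is less than $n(g+u)$, and $R_T-R_s=r^s$. By \eqref{eq:key} and \eqref{eq:H},
\[
0\leq r^TA_T-r^sA_s\leq h(T)-h(s)+r^s+2\eta x\leq-cKx+Cx,
\]
where $c,C$ do not depend on $K$. For large $K$ this is a contradiction, which proves \eqref{eq:sandwich}.

So on $\mathcal E$, both $|\cC_*|$ and $\tau$ equal $ng+O(nu)$, and the first $\tau$ vertices contribute $ng\,\eb_J+O(nu)$ to $N$. If any vertices remain, they span a fresh $G(m-\tau,p)$, and by \eqref{eq:dual},
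\[
(m-\tau)p\leq B(z-g-u)\leq1-c(u+\Delta).
\]
By Lemma~\ref{lem:sub} and Chebyshev's inequality, their contribution is within $nu$ of $(m-\tau)\ub$ except with probability $C/(nu^3)$. When $\Delta\geq\delta$, the same lemma bounds this probability by $Ce^{-cnu^2}$. Outside these exceptional events $\err=O(u)$, and rescaling $u$ proves Parts 1 and 2.

For Part 3, let $t\leq ng/2$. Then $h(t)\geq ct-C$ by \eqref{eq:H}, so $\Pr(A_t=0)\leq\Pr(M_t\geq h(t))\leq Ce^{-ct}$. Hence $Et_0=O(1)$. Since $R_{t_1}\leq C(t_0+1)$, optional stopping in \eqref{eq:key} gives
\[
Eh(t_1)=-ER_{t_1}=O(1).
\]
Next, \eqref{eq:sandwich} shows that $\Pr(|t_1-ng|>Cnu)\leq Ce^{-cnu^2}$ for all $u>0$, so $E(t_1-ng)^2=O(n)$. Expanding $H$ to second order at its root $g$, we obtain $H'(g)\,E[t_1-ng]=O(1)$. As $H'(g)\leq-c$ and $|\cC_*|=t_1-t_0$, Part 3 follows.
\end{proof}

\subsection{The scaling window}

\begin{lemma}\label{lem:kick}
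Let $w\geq1$ be a constant and suppose that $\Delta\leq wn^{-1/3}$. With probability at least $c>0$, there is no zero between $k=\lfloor n^{2/3}\rfloor$ and $T=\lceil2wn^{2/3}\rceil$.
\end{lemma}
\begin{proof}
By \eqref{eq:H}, $|h(t)|\leq Cn^{1/3}$ for $t\leq T$. The variable $U_k$ is stochastically dominated by $\Bin(m,r^{-k})$. So $A_k$ dominates $\Bin(m,1-r^{-k})-k$, which has mean $r^{-k}h(k)=O(n^{1/3})$ and variance $(1+o(1))n^{2/3}$. By the normal approximation, for every constant $L$ we have $A_k\geq Ln^{1/3}$ with probability bounded away from $0$.

Given the first $k$ steps, \eqref{eq:bern} shows that $|M_t-M_k|\leq Cn^{1/3}$ for all $t\in[k,T]$ with probability at least $1/2$, where $C$ does not depend on $L$. On these two events, \eqref{eq:key} gives
\[
r^tA_t\geq r^kA_k+h(t)-h(k)-(M_t-M_k)\geq(L-3C)n^{1/3}\qquad\text{for }t\in[k,T].
\]
Now take $L>3C$.
\end{proof}

\section{Tracking one step of the SW algorithm}\label{sec:step}

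\begin{lemma}\label{lem:step}
Suppose that $\alpha_2(X_0)\leq1/B$. Let $z=S_0$, and define the \emph{error} of the step to be $\Gamma=\|\alphab(X_1)-\vb(F(z))\|$. Let $\delta>0$ be a constant. For all $u>0$, the following hold.
\begin{enumerate}
\item $\Pr(\Gamma>u)\leq C/(nu^3)$.
\item If $\alpha_2(X_0)\leq1/B-\delta$ and $|z-1/B|\geq\delta$, then $\Pr(\Gamma>u)\leq Ce^{-cnu^2}$.
\item If $\alpha_2(X_0)\leq1/B-\delta$ and $z\geq1/B+\delta$, then $Z=S_1-F(z)$ satisfies
\[
|EZ|\leq C/n,\qquad EZ^2\asymp1/n,\qquad E|Z|^3\leq Cn^{-3/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cC_*$ be the lead component of the largest class and let $J$ be its color. The function $g$ vanishes at the densities of the other classes. So the unsorted density vector of $X_1$ differs from $g(z)\eb_J+(1-g(z))\ub$ by at most the sum of the $q$ values of $\err$. The latter vector is a permutation of $\vb(F(z))$, and sorting does not increase distances in $\|\cdot\|$. Hence Parts 1 and 2 follow from Lemma~\ref{lem:class}.

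In Part 3, the upper bounds on $EZ^2$ and $E|Z|^3$ follow by integrating Part 2. Let $S'$ be the density of color $J$ in $X_1$. Since $g(z)\geq\delta$, we have $S'=S_1$ except with probability $Ce^{-cn}$, so we may replace $S_1$ by $S'$. Given the percolation step, $S'$ has mean $\frac1q+(1-\frac1q)|\cC_*|/n$ and variance
\[
\frac{q-1}{q^2n^2}\sum_{\cC\neq\cC_*}|\cC|^2\geq\frac{q-1}{q^2n^2}\,(n-|\cC_*|).
\]
Part 3 of Lemma~\ref{lem:class} now gives $|EZ|\leq C/n$ and, as $g(z)\leq g(1)<1$, also $EZ^2\geq c/n$.
\end{proof}

The next lemma shows that the hypothesis on $\alpha_2$ is reached from any state, with room to spare.

\begin{lemma}\label{lem:entry}
For every constant $w>0$ there is $c>0$ such that, from any initial state,
\[
\Pr\big(\alpha_2(X_1)\leq1/B-wn^{-1/3}\big)\geq c.
\]
\end{lemma}
\begin{proof}
Consider $q$ independent colored graphs $G(z_in,p)$ with $z_i\in[0,1]$, and let $\Delta^*=\max_i|z_i-1/B|$. All $q$ lead components get color $1$ with probability $q^{-q}$. By Part 1 of Lemma~\ref{lem:class}, there is a constant $K$ such that the $q$ values of $\err$ sum to at most $Kn^{-1/3}$, except with probability $q^{-q}/2$. So with probability at least $q^{-q}/2$, the number of vertices of each color $j\neq1$, divided by $n$, is at most
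\begin{equation}\label{eq:merge}
\frac1q\sum_i\big(z_i-g(z_i)\big)+Kn^{-1/3}\leq\frac1B-c_0\Delta^*+Kn^{-1/3}.
\end{equation}
Here $c_0\in(0,1)$ comes from \eqref{eq:dual}. Put $w'=(w+K+1)/c_0$. If the classes of $X_0$ have $\Delta^*\geq w'n^{-1/3}$, we are done.

Otherwise, explore the first class until the first zero at or after $\lfloor n^{2/3}\rfloor$. By Lemma~\ref{lem:kick}, with probability at least $c$ this uses more than $2w'n^{2/3}$ vertices and the last component explored gets color $1$. The earlier components contain at most $n^{2/3}$ vertices in total. The unexplored vertices span $q$ fresh graphs, and these have $\Delta^*\geq w'n^{-1/3}$. Apply \eqref{eq:merge} to them and add $n^{-1/3}$ for the earlier components.
\end{proof}

\section{Slow Mixing for $\Bu<B<\Bh$}\label{sec:slow}

We define two sets of configurations that are used in the rest of the paper. For $B<\Bh$, let
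\[
\delta_0=\frac14\Big(\frac1B-\frac1q\Big),\qquad \cD=\{\sigma:\alpha_1(\sigma)\leq1/B-\delta_0\}.
\]
For $B>\Bu$, fix a constant $z_*$ with $\max\{a_-,z_0\}<z_*<a$, as Lemma~\ref{lem:F} permits, and let
\[
\cO(z)=\Big\{\sigma:\alpha_2(\sigma)\leq\frac{1-z}{q-1}\Big\},\qquad \cO=\cO(z_*).
\]
Both $\cD$ and $\cO$ are nonempty. If $z\geq z_0$, the states in $\cO(z)$ have $\alpha_1\geq z$ and $\alpha_2\leq1/B$. Since $F$ is nondecreasing, for such $z$ we have
\begin{equation}\label{eq:nested}
X_0\in\cO(z)\ \text{ and }\ \Gamma\leq u\quad\Longrightarrow\quad X_1\in\cO\big(F(z)-(q-1)u\big).
\end{equation}

\begin{lemma}\label{lem:trap}
If $B<\Bh$, the chain leaves $\cD$ with probability at most $Ce^{-cn}$ in each step. If $B>\Bu$, the same holds for $\cO$.
\end{lemma}
\begin{proof}
Part 2 of Lemma~\ref{lem:step} applies on both sets, because $z_*>\max\{1/B,z_0\}$. On $\cD$ we have $F(\alpha_1)=1/q$, so we may take $u=\delta_0$. On $\cO$, use \eqref{eq:nested} with $u=(F(z_*)-z_*)/(q-1)>0$.
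\end{proof}

\begin{corollary}\label{cor:slow}
For $\Bu<B<\Bh$, we have $\Tmix=\exp(\Omega(n))$.
\end{corollary}
\begin{proof}
The sets $\cD$ and $\cO$ are disjoint, since $z_*>1/B$. Starting one chain in each gives $\bar d(t)\geq1-2Cte^{-cn}$. Now apply \eqref{eq:dbar}.
\end{proof}

\section{Basic rapid mixing results}\label{sec:basic}

\begin{lemma}[\cite{CDFR}]\label{lem:swap}
If each color appears equally often in $\sigma$ and in $\sigma'$, then
\[
d_{TV}(P^t(\sigma,\cdot),P^t(\sigma',\cdot))\leq n(1-1/q)^t.
\]
\end{lemma}
\begin{proof}
At most $n$ transpositions of vertices turn $\sigma$ into $\sigma'$. So it suffices to prove the bound $(1-1/q)^t$ when $\sigma'$ is obtained by exchanging two vertices $v,v'$. Exchanging $v$ and $v'$ in a chain $(X_t)$ started at $\sigma$ gives a chain started at $\sigma'$. The two meet as soon as $X_t(v)=X_t(v')$, and this has conditional probability at least $1/q$ in each step.
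\end{proof}

Given a partition $W_1,\dots,W_k$ of $V$, let $N(\sigma)$ be the $k\times q$ table with entries $|W_i\cap\sigma^{-1}(j)|$.

\begin{lemma}\label{lem:table}
Let $K,\eta>0$ be constants, and suppose that every part has at least $n/(2q^2)$ vertices. Let $X,Y$ each be the outcome of one SW step from some, possibly random, state. Suppose that for a fixed real table $\nu$, each of $N(X),N(Y)$ is within $K\sqrt n$ of $\nu$ with probability at least $\eta$. Then $d_{TV}(N(X),N(Y))\leq1-c$.
\end{lemma}
\begin{proof}
From any given state, a vertex is isolated after the percolation step with probability at least $(1-p)^n\geq c$, and two such events have covariance at most $p$. By Chebyshev's inequality, with probability $1-o(1)$ every part contains $s=\lfloor c'n\rfloor$ isolated vertices, for a constant $c'>0$. Set these aside and color everything else first. Then $N(X)=N'+Z$, where $Z$ is independent of $N'$ and its rows are independent multinomial vectors with $s$ trials and probabilities $\ub$.

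For a large constant $K'$, we have $\|Z-EZ\|\leq K'\sqrt n$ with probability at least $1-\eta/4$. So with probability at least $\eta/2$, the vertices can be set aside and $\|N'+EZ-\nu\|\leq(K+K')\sqrt n$. Generate $X$ and $Y$ independently up to this point. With probability at least $\eta^2/4$, their tables $N'$ differ by an integer table $D$ with zero row sums and $\|D\|=O(\sqrt n)$.

For any constant $L\geq1$, there are $\Theta(n^{k(q-1)/2})$ integer tables with row sums $s$ within $L\sqrt n$ of $EZ$. By Stirling's formula, $Z$ equals each of them with probability $\Theta(n^{-k(q-1)/2})$. Hence $d_{TV}(Z,Z+D)\leq1-c$, and we can color the remaining vertices so that $N(X)=N(Y)$ with probability at least $c$.
\end{proof}

\begin{corollary}\label{cor:D}
If $B<\Bh$ and $X_0,Y_0\in\cD$, then $d_{TV}(X_2,Y_2)\leq1-c$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:sub}, a step from $\cD$ gives each color to $|W|/q$ vertices of any fixed set $W$ in expectation, with variance $O(n)$. Take the first steps independently. With probability $1-o(1)$, both $X_1$ and $Y_1$ are in $\cD$, and each of the $q^2$ sets $X_1^{-1}(i)\cap Y_1^{-1}(j)$ has $(1+o(1))n/q^2$ vertices.

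Condition on such $X_1,Y_1$, and use these sets as the partition. By the same variance bound, Lemma~\ref{lem:table} applies to $X_2,Y_2$ with $\nu$ equal to the common mean of their tables. Both laws are invariant under permutations within the parts, so each of $X_2,Y_2$ is uniformly distributed given its table. Thus their total variation distance equals that of their tables.
\end{proof}

\section{Mixing Time for $B\geq\Bh$}\label{sec:low}

\subsection{Upper bound}

\begin{lemma}\label{lem:climb}
Let $B\geq\Bh$. There is $T=O(\log n)$ such that $\Pr(X_T\in\cO)\geq c$ from any initial state.
\end{lemma}
\begin{proof}
Here $a_-=1/B\leq z_0<z_*<a$. So $F(z)-z$ is concave on $[z_0,z_*]$, nonnegative at $z_0$, and positive at $z_*$. Hence there is a constant $\kappa>0$ such that
\[
F(z_0+\eps)\geq z_0+(1+2\kappa)\eps\qquad\text{for }0\leq\eps\leq z_*-z_0.
\]
Let $\eps_t=w(1+\kappa)^{t-1}n^{-1/3}$ for a large constant $w$, and let $T$ be the first $t$ with $z_0+\eps_t\geq z_*$. By Lemma~\ref{lem:entry}, $X_1\in\cO(z_0+\eps_1)$ with probability at least $c$.

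For $t<T$, apply \eqref{eq:nested} and Part 1 of Lemma~\ref{lem:step} with $u=\kappa\eps_t/(q-1)$. They show that the chain moves from $\cO(z_0+\eps_t)$ into $\cO(z_0+\eps_{t+1})$ except with probability $C/(n\eps_t^3)$. These probabilities sum to at most $C'/w^3$, which is less than $1/2$ for large $w$.
\end{proof}

\begin{corollary}\label{cor:lowup}
For $B\geq\Bh$, we have $\Tmix=O(\log n)$.
\end{corollary}
\begin{proof}
Since $F$ is increasing and concave on $[z_*,1]$, on this interval
\[
|F(z)-a|\leq\rho|z-a|,\qquad\text{where }\rho=\frac{a-F(z_*)}{a-z_*}<1.
\]
Start the chain in $\cO$ and let $e_t=E\|\alphab(X_t)-\vb(a)\|$. By Part 2 of Lemma~\ref{lem:step} and Lemma~\ref{lem:trap},
\[
e_{t+1}\leq\rho e_t+Cn^{-1/2}+Cte^{-cn}.
\]
So $e_t=O(n^{-1/2})$ at a time $t=O(\log n)$.

Combine this with Lemma~\ref{lem:climb} and Markov's inequality. There is $T=O(\log n)$ such that, from any state, $\|\alphab(X_T)-\vb(a)\|\leq Cn^{-1/2}$ with probability at least $c$. The law of $X_T$ is invariant under permutations of the colors, so the same holds for the unsorted density vector, with $c/q!$ in place of $c$.

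By Lemma~\ref{lem:table} for the partition with one part, any two copies of the chain can be coupled to have equal color counts at time $T$ with probability at least $c'$. Lemma~\ref{lem:swap} then gives $\bar d(T+C\log n)\leq1-c'/2$, and \eqref{eq:dbar} applies.
\end{proof}

\subsection{Lower bound}

\begin{corollary}\label{cor:lowlow}
For $B\geq\Bh$, we have $\Tmix=\Omega(\log n)$.
\end{corollary}
\begin{proof}
Fix $\eps>0$ with $z_*<a-2\eps$ and $a+2\eps<1$. Consider two initial states with $\alphab=\vb(a\pm2\eps)+O(1/n)$, both of which lie in $\cO$. Let $T=\lfloor\frac12\ln n\rfloor$. By Lemmas~\ref{lem:step} and~\ref{lem:trap}, with probability $1-o(1)$ each chain stays in $\cO$ for $T$ steps and all its errors are at most $n^{-1/3}$. On this event, $F'\geq2/3$ and induction give
\[
\pm(S_t-a)\geq(2/3)^t\eps-3n^{-1/3}>0\qquad\text{for }t\leq T.
\]
So the event $S_T>a$ distinguishes the two chains, and $\bar d(T)=1-o(1)$.
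\end{proof}

\section{Fast mixing for $B<\Bu$}\label{sec:high}

The next lemma reduces the upper bounds for all $B\leq\Bu$ to an exit time. Let
\[
\cL=\{\sigma:\alpha_2(\sigma)\leq1/B-\delta_0\},\qquad \cH=\{\sigma\in\cL:\alpha_1(\sigma)>1/B+\delta_0\},\qquad \tau=\min\{t\geq0:X_t\notin\cH\}.
\]
Call a step from a state with $\alpha_2\leq1/B$ \emph{typical} if its error is at most $\delta_0$. By Part 1 of Lemma~\ref{lem:step}, this has probability $1-O(1/n)$. Since $F\geq1/q$, a typical step ends in $\cL$. Moreover, \eqref{eq:shape} gives
\begin{equation}\label{eq:drop}
F(z)\leq1/q+2\delta_0=1/B-2\delta_0\qquad\text{for }z\leq1/B+\delta_0,
\end{equation}
so a typical step from $\cL\setminus\cH$ ends in $\cD$. Note that $\cD\subseteq\cL\setminus\cH$.

\begin{lemma}\label{lem:exit}
Let $B\leq\Bu$. Suppose that $E\tau\leq T$ from every state of $\cH$, where $T=o(n)$ is a positive integer. Then $\Tmix=O(T)$.
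\end{lemma}
\begin{proof}
Lemma~\ref{lem:entry} followed by one typical step takes any state to $\cL$ with probability at least $c$. From $\cL$, with probability at least $1/2-o(1)$ we have $\tau\leq2T$ and the first $2T+1$ steps are typical. In that case $X_\tau\in\cL\setminus\cH$, and hence $X_{2T+1}\in\cD$. So two independent copies from arbitrary states are both in $\cD$ at time $2T+3$ with probability bounded away from $0$. By Corollary~\ref{cor:D}, $\bar d(2T+5)\leq1-c'$.
\end{proof}

\begin{corollary}\label{cor:high}
For $B<\Bu$, we have $\Tmix=\Theta(1)$.
\end{corollary}
\begin{proof}
From a state of $\cH$, Lemmas~\ref{lem:F} and~\ref{lem:step} give $ES_1\leq F(S_0)+C/n\leq S_0-c$. Since $0\leq S_t\leq1$, optional stopping gives $E\tau=O(1)$, and Lemma~\ref{lem:exit} applies. The lower bound holds because $\bar d(0)=1$.
\end{proof}

\section{Mixing Time at $B=\Bu$}\label{sec:crit}

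Let $a$ be as in Part 2 of Lemma~\ref{lem:F}. For a constant $K\geq1$, define the potential function
\[
\Phi(z)=\arctan\Big(1+\frac{z-a}{\ell}\Big),\qquad\text{where }\ell=Kn^{-1/3}.
\]

\begin{lemma}\label{lem:potential}
Let $B=\Bu$ and let $K$ be sufficiently large. For every $X_0\in\cH$,
\[
\Phi(S_0)-E\,\Phi(S_1)\asymp n^{-1/3}.
\]
\end{lemma}
\begin{proof}
In this proof, constants do not depend on $K$. Write $z=S_0=a+\ell y$ and $Z=S_1-F(z)$. We have $|\Phi'|\leq1/\ell$ and $|\Phi'''|\leq C/\ell^3$. Taylor expansion at $F(z)$ and Part 3 of Lemma~\ref{lem:step} give
\[
\Phi(z)-E\,\Phi(S_1)=I_1+I_2+O(n^{-1/2}),
\]
where
\[
I_1=\Phi(z)-\Phi(F(z)),\qquad I_2=-\tfrac12\Phi''(F(z))\,EZ^2.
\]

By \eqref{eq:shape} and $F(a)=a$, every point between $F(z)$ and $z$ has the form $a+\theta\ell y$ with $\theta\in[2/3,2]$. At all such points $\Phi'\asymp1/(\ell(1+y^2))$. Since $z-F(z)\asymp\ell^2y^2$ by Lemma~\ref{lem:F}, we get
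\[
I_1\asymp\ell\,\frac{y^2}{1+y^2}.
\]
Also, $EZ^2\asymp1/n=\ell^3/K^3$, so for some $\theta\in[2/3,2]$,
\[
I_2=-\lambda\,\frac{\ell}{K^3}\,\arctan''(1+\theta y),\qquad\text{with }\lambda\asymp1.
\]

If $|y|\leq1/4$, then $1+\theta y\in[1/2,3/2]$, where $\arctan''\leq-c$. So $I_2\geq c\ell/K^3$, while $I_1\geq0$. If $|y|>1/4$, then $I_1\geq c\ell$ and $|I_2|\leq C\ell/K^3$, so $I_1+I_2\geq c\ell/2$ for large $K$. In both cases $I_1+I_2\leq C\ell$. The remainder $O(n^{-1/2})$ is $o(\ell)$, and the lemma follows.
\end{proof}

\begin{corollary}\label{cor:crit}
For $B=\Bu$, we have $\Tmix=\Theta(n^{1/3})$.
\end{corollary}
\begin{proof}
Since $|\Phi|\leq\pi/2$, Lemma~\ref{lem:potential} and optional stopping give $E\tau=O(n^{1/3})$ from every state of $\cH$. The upper bound follows from Lemma~\ref{lem:exit}.

For the lower bound, note that $1/B+\delta_0<a<1$, by \eqref{eq:drop} and $F(a)=a>1/B$. Hence $\Phi(1)-\Phi(1/B+\delta_0)=\pi-o(1)$. Start from a monochromatic state, which lies in $\cH$, and let $T=\lfloor\eps n^{1/3}\rfloor$ for a small constant $\eps>0$. By Lemma~\ref{lem:potential}, the nonnegative variable $\Phi(1)-\Phi(S_{\min\{T,\tau\}})$ has mean at most $C\eps$.

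If $\tau\leq T$ and the steps up to $\tau$ are typical, then $S_\tau\leq1/B+\delta_0$, so this variable exceeds $3$. By Markov's inequality, $\Pr(\tau\leq T)\leq C\eps/3+o(1)\leq1/4$. Thus $\Pr(X_T\in\cD)\leq1/4$. A chain started in $\cD$ is still there at time $T$ with probability $1-o(1)$, by Lemma~\ref{lem:trap}. So $\bar d(T)>1/2$, and $\Tmix>T$ by \eqref{eq:dbar}.
\end{proof}

Corollaries~\ref{cor:slow}, \ref{cor:lowup}, \ref{cor:lowlow}, \ref{cor:high} and~\ref{cor:crit} together prove Theorem~\ref{thm:main}.

\end{document}
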